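\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Anderson--Chow pinching estimate for the linearized Ricci flow on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

To compare a Ricci flow with its neighbors near a singularity, one needs to know how fast an infinitesimal perturbation can grow where the curvature is large. In a suitable gauge, a perturbation $h$ of a solution of
\begin{equation}
\frac{\partial}{\partial t}g_{ij}=-2R_{ij}\label{RF}
\end{equation}
satisfies
\begin{equation}
\frac{\partial}{\partial t}h_{ij}=(\Delta_{L}h)_{ij}\doteqdot\Delta h_{ij}+2R_{kijl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki}.\label{LL}
\end{equation}
Anderson and Chow \cite{AC}, extending Hamilton's estimate for $|Rc|^{2}/R^{2}$ in \cite{H1}, showed that on a closed $3$-manifold $|h|$ grows no faster than the scalar curvature plus a constant. Their estimate enters Brendle's work on steady solitons and ancient solutions \cite{B1,B2}, and Bamler and Kleiner's proof of uniqueness for the flow through singularities \cite{BK}. For counterparts in higher dimensions see \cite{WC} and Appendix B of \cite{BN}.

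Recall that the proof in \cite{AC} has two substantial ingredients. The first is the nonnegativity of a quartic in six variables. This is reduced to the sign of a determinant of degree six, which is treated by computer algebra and Lagrange multipliers. The second is the bound $|Rc|\leq C(R+\rho)$, which comes from the Hamilton--Ivey pinching theorem (Theorem 24.4 of \cite{H2}; see also \cite{I}) and controls the error caused by the constant $\rho$. Brendle's variant of the estimate, in Appendix B of \cite{B2}, relies on the same determinant.

The work closest to ours is \S 9 of \cite{BK}. There Bamler and Kleiner give a short proof of the quartic inequality \emph{when the sectional curvature is nonnegative}. They arrange the sectional curvatures in a $3\times3$ matrix, note that this matrix has at most one positive eigenvalue, and apply it to the vector $(1,1,1)$. For the flows considered in \cite{AC} the curvature has no sign, and the matrix may have two positive eigenvalues.

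In this paper we prove the full theorem by adding two observations to this idea. First, a second positive eigenvalue forces the largest one to be so small that the inequality follows from $s^{2}+\lambda^{2}\geq2s\lambda$. Second, the constant $\rho$ can be absorbed into the matrix by adding $\rho/6$ to each sectional curvature. Neither the determinant nor the Hamilton--Ivey theorem is then needed, and the constant in the differential inequality becomes universal.\medskip

\noindent\textbf{Main Theorem}. \emph{Suppose that $(g(t),h(t))$, $0\leq t<T$, solves (\ref{RF})--(\ref{LL}) on a closed $3$-manifold $M$, where $h$ is a symmetric $2$-tensor. Choose $\rho\geq0$ with $R+\rho>0$ at $t=0$. Then $R+\rho$ stays positive, and $f\doteqdot|h|^{2}/(R+\rho)^{2}$ satisfies}
\begin{equation}
\frac{\partial f}{\partial t}\leq\Delta f+\frac{2}{R+\rho}\nabla R\cdot\nabla f+\frac{10}{3}\rho f.\label{main}
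\end{equation}
\emph{Hence, on $M\times[0,T)$,}
\begin{equation}
|h|\leq C_{0}\,e^{5\rho t/3}(R+\rho),\qquad\text{where }C_{0}\doteqdot\max_{t=0}\frac{|h|}{R+\rho}.\label{bound}
\end{equation}
\emph{In particular $|h|\leq C(R+\rho)$ with $C=C_{0}e^{5\rho T/3}$ if $T<\infty$, and $C=C_{0}$ is independent of $T$ if $\rho=0$.}\medskip

This is the main theorem of \cite{AC}, with the value $5/6$ for the constant $C$ in its term $4C\rho f$. The factor $C_{0}$ also appears in the proof given there; it cannot be avoided, since (\ref{LL}) is linear.

The Ricci tensor itself solves (\ref{LL}). So, on finite time intervals, the known bound that \cite{AC} takes as an input now comes out as a consequence.

\begin{corollary}
\emph{(Hamilton \cite{H1,H2}, Ivey \cite{I})} For $g(t)$ and $\rho$ as above and $T<\infty$, the ratio $|Rc|/(R+\rho)$ is bounded on $M\times[0,T)$.
\end{corollary}

Conventions and standard facts are collected in \S 2. In \S 3 we deduce the theorem from an inequality for $3\times3$ matrices (Lemma \ref{matrix}), and in \S 4 we prove that inequality.

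\section{Standard facts about the linearized system}

Equation (\ref{LL}) is the linearization of the Ricci flow in the gauge of DeTurck \cite{D}; see \S 2 of \cite{AC} for the derivation, which we shall not need. Our sign convention is that $K_{ij}\doteqdot R_{ijji}$, $i\neq j$, are the sectional curvatures in an orthonormal frame. For a symmetric $2$-tensor $w$ we write $Rm(w,w)\doteqdot R_{kijl}w_{kl}w_{ij}$.

We quote two facts (see \cite{H1}). The first is the equation
\begin{equation}
\frac{\partial R}{\partial t}=\Delta R+2|Rc|^{2}.\label{scalar}
\end{equation}
The second is the scalar maximum principle: if $\partial_{t}f\leq\Delta f+X\cdot\nabla f+cf$ on a closed manifold, with $X$ a smooth time-dependent vector field and $c$ a constant, then $f\leq e^{ct}\max_{t=0}f$. Applied to $-R$, it shows that $R+\rho$ stays positive.

Finally, for any time-dependent symmetric $2$-tensor $w$,
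\begin{equation}
\Big(\frac{\partial}{\partial t}-\Delta\Big)|w|^{2}=2\Big\langle\frac{\partial w}{\partial t}-\Delta_{L}w,\,w\Big\rangle-2|\nabla w|^{2}+4Rm(w,w).\label{norm}
\end{equation}
Indeed, differentiating the metric in $|w|^{2}$ produces $4R_{ij}w_{ik}w_{jk}$, which cancels the Ricci terms of $2\langle\Delta_{L}w,w\rangle$.

\section{Proof of the main theorem}

Put $S\doteqdot R+\rho$ and $w\doteqdot h/S$, so that $f=|w|^{2}$. Substituting $h=Sw$ into (\ref{LL}) and using (\ref{scalar}) gives
\[
\frac{\partial w}{\partial t}-\Delta_{L}w=\frac{2}{S}\nabla_{\nabla R}\,w-\frac{2|Rc|^{2}}{S}\,w.
\]
By (\ref{norm}) we recover the evolution equation found in \cite{AC}:
\begin{equation}
\frac{\partial f}{\partial t}=\Delta f+\frac{2}{S}\nabla R\cdot\nabla f-2|\nabla w|^{2}+4\Big(Rm(w,w)-\frac{|Rc|^{2}}{S}f\Big).\label{evolution}
\end{equation}
The last term is estimated by the following lemma, whose proof occupies \S 4.

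\begin{lemma}
\label{matrix}Let $A$ be a real symmetric $3\times3$ matrix with zero diagonal, let $\lambda$ be its largest eigenvalue, and let $u=(1,1,1)$. Then
\[
\lambda\,\langle Au,u\rangle\leq|Au|^{2}.
\]
\end{lemma}

At a given point and time, choose an orthonormal frame in which $w$ is diagonal, and let $x=(x_{1},x_{2},x_{3})$ be its diagonal. Then $|x|^{2}=f$ and $Rm(w,w)=\sum_{i\neq j}K_{ij}x_{i}x_{j}$. We apply the lemma to the matrix
\[
A_{ii}=0,\qquad A_{ij}=K_{ij}+\frac{\rho}{6}\quad(i\neq j).
\]
Its row sums are $(Au)_{i}=R_{ii}+\rho/3$. Therefore $\langle Au,u\rangle=S>0$ and
\[
|Au|^{2}\leq|Rc|^{2}+\frac{2}{3}\rho R+\frac{1}{3}\rho^{2}\leq|Rc|^{2}+\frac{2}{3}\rho S,
\]
so the lemma gives $\lambda\leq|Rc|^{2}/S+2\rho/3$. It follows that
\[
Rm(w,w)=\langle Ax,x\rangle+\frac{\rho}{6}\big(|x|^{2}-\langle x,u\rangle^{2}\big)\leq\Big(\lambda+\frac{\rho}{6}\Big)f\leq\Big(\frac{|Rc|^{2}}{S}+\frac{5}{6}\rho\Big)f.
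\]
Inserting this in (\ref{evolution}) proves (\ref{main}). The maximum principle then yields $f\leq C_{0}^{2}e^{10\rho t/3}$, which is (\ref{bound}). \textbf{q.e.d.}

\section{The largest eigenvalue of a $3\times3$ matrix with zero diagonal}

\noindent\textbf{Proof of Lemma \ref{matrix}}. The eigenvalues of $A$ sum to zero, so $\lambda\geq0$.

If no eigenvalue lies strictly between $0$ and $\lambda$, then every eigenvalue $\mu$ satisfies $\mu^{2}\geq\lambda\mu$. Hence $A^{2}-\lambda A$ is positive semidefinite, and evaluating it on $u$ gives the inequality.

Otherwise the eigenvalues are $\lambda$, $\mu$ and $-\lambda-\mu$ with $\mu>0$. Write $a=A_{23}$, $b=A_{13}$, $c=A_{12}$ and $s=a+b+c$. Then $a^{2}+b^{2}+c^{2}=\frac{1}{2}\operatorname{tr}(A^{2})\geq\lambda^{2}$, and so
\begin{align*}
|Au|^{2}&=(b+c)^{2}+(c+a)^{2}+(a+b)^{2}=s^{2}+a^{2}+b^{2}+c^{2}\\
&\geq s^{2}+\lambda^{2}\geq2s\lambda=\lambda\,\langle Au,u\rangle.\qquad\textbf{q.e.d.}
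\end{align*}

\noindent\textbf{Remark}. A reader who prefers one identity to two cases may instead test the largest eigenvalue on the vector $v=(\lambda-a,\lambda-b,\lambda-c)$. With $q=a^{2}+b^{2}+c^{2}$ and $e=ab+bc+ca$, we have
\begin{align*}
0\leq\lambda|v|^{2}-\langle Av,v\rangle&=\lambda(3\lambda^{2}-2\lambda s+q)-2(\lambda^{2}s-2\lambda e+3abc)\\
&=3(\lambda^{3}-\lambda q-2abc)+2\lambda(2q+2e-2\lambda s)\\
&=2\lambda\big(|Au|^{2}-\lambda\langle Au,u\rangle\big),
\end{align*}
because $\lambda^{3}-\lambda q-2abc=\det(\lambda I-A)=0$. This proves the lemma again when $\lambda>0$, and the case $\lambda=0$ is trivial.\medskip

\textbf{Attribution.} The quantity $f$, equation (\ref{evolution}) and the choice of a frame diagonalizing $h$ are from Anderson and Chow \cite{AC}, who follow Hamilton \cite{H1}. Lemma \ref{matrix} is their quartic inequality in matrix form, so what is new in \S 4 is the proof. The matrix of sectional curvatures, the vector $u$ and the first case of that proof are due to Bamler and Kleiner \cite{BK}. Adding a constant to the sectional curvatures is a familiar device in Ricci flow; Chan, Lavoyer and Lee \cite{CLL}, for example, use it in a different bound for $Rm(h,h)$. We have not seen elsewhere the second case of the proof, the identity in the remark, or the use of this device to remove the Hamilton--Ivey theorem from the argument.

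\end{document}
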